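\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bl}{\operatorname{Bl}}

\title{Detecting non-Mori Dream Spaces by differentiating along negative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez-Anaya, Gonz\'alez and Karu determined the Mori Dream Spaces in two families of blowups of toric surfaces of Picard number one. We give a short elementary proof of their theorem. We parametrize the negative curve by two polynomials in one variable. The obstruction to finite generation then comes from two degree counts and the chain rule.
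\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero.

A Mori Dream Space (MDS) is a variety with finitely generated Cox ring \cite{HuKeel}. The varieties considered here are the surfaces
\[ X=\Bl_e X_\Delta, \]
where $X_\Delta$ is the toric surface of a rational triangle $\Delta$ and $e=(1,1)$ is the identity of its torus $T$. Blowups of weighted projective planes at a general point are of this form.

Suppose that $X$ contains a negative curve $C$, that is, an irreducible curve of negative self-intersection other than the exceptional curve $E$. Cutkosky \cite{Cutkosky} related the MDS property to the existence of a second curve that does not meet $C$. The first surfaces with no such second curve were found by Goto, Nishida and Watanabe \cite{GNW}, and they have $C\cdot E=1$. Kurano and Nishida \cite{KuranoNishida} found examples with $C\cdot E=2$. Gonz\'alez-Anaya, Gonz\'alez and Karu \cite{GGK1, GGK2} then obtained every value $C\cdot E=m$.

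The two families of triangles in \cite{GGK2} depend on an integer $m>0$ and on rational numbers $\alpha,\beta\geq 0$. Their vertices are:
\begin{enumerate}
\item $(-1,-1)$, \ $(m-1+\alpha,-\alpha)$, \ $(-\beta,m-1+\beta)$;
\item $(-1,-1)$, \ $(m-1+\alpha,-2\alpha)$, \ $\left(\frac{2m-3}{4}-\beta,\frac{2m-1}{2}+2\beta\right)$.
\end{enumerate}
We leave out $m=1$, $\alpha=\beta=0$ in the first family, which gives a segment. We prove the following result.

\begin{theorem}\label{main-thm}
Let $\Delta$ belong to one of the two families. Assume that $\alpha+\beta\leq\frac{1}{m+1}$ in the first family and $\alpha+\beta\leq\frac{1}{4(2m+1)}$ in the second. Then $X$ fails to be a MDS exactly in the following cases:
\begin{enumerate}
\item in the first family, when $\alpha,\beta>0$ and $\max(\alpha,\beta)>\frac{1}{m+2}$;
\item in the second family, when $\alpha,\beta>0$.
\end{enumerate}
\end{theorem}

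The main theorem of \cite{GGK2} is this statement with strict bounds on $\alpha+\beta$, which express that the curve $C$ is negative. Equality means $C\cdot C=0$, and our argument covers it with no extra work.

The proof in \cite{GGK2} reduces modulo primes and uses vanishing theorems to bound the degree of a curve disjoint from $C$. It then excludes that degree on an auxiliary surface. The closest later work is \cite{GGK3}, where the same authors treat many more negative curves without positive characteristic or higher cohomology; see also \cite{GGK4}. That paper works with the equations of the curves, which are obtained by counting lattice points, shown to be irreducible, and linked by recurrences. Its classification \cite[Theorem~1.4]{GGK3} contains the second family above, including the case $C\cdot C=0$. Its non-MDS statement excludes the first family, where the threshold $\frac1{m+2}$ appears.

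We treat both families together and never use an equation of $C$. Instead we define $C$ by a polynomial parametrization $x=p(t)$, $y=q(t)$. Let $\zeta(x,y)$ define a curve disjoint from $C$, with multiplicity $N$ at $e$. Comparing degrees in $t$ shows that, when $\alpha,\beta>0$,
\[ \zeta(p,q)=c\,(1-q)^N \quad (c\neq 0), \qquad \frac{\partial\zeta}{\partial y}(p,q)=0. \]
In the non-MDS cases these two identities violate the chain rule at a zero of $p'$. All $N$ are excluded at once. Apart from standard facts about toric surfaces and Pick's theorem, we rely only on the description of Mori Dream surfaces by their nef cones (Theorem~\ref{thm-AHL}).

Several ingredients come from earlier work. The class $D_0$ and the section $(1-y)^h$ below are those of \cite{GGK2}, and Lemma~\ref{lem-criterion} is Cutkosky's criterion in the form used in \cite{GGK1, GGK2}. The two lattice triangles in Section~\ref{sec-MDS}, and the count of their points, appear in \cite{GGK3}. Laface and Ugaglia \cite{LU} construct negative curves as images of $\PP^1$, and the first family is among their examples. In the case $C\cdot E=1$, Gonz\'alez and Karu \cite{GK} obtain non-MDS from partial derivatives at $e$, and Inagawa and Kurano \cite{IK} restrict line bundles to thickenings of $C$. Our argument can be viewed as an explicit computation on the first such thickening.

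\section{Negative curves}

We first put the two families in a common form. Let $r\in\{1,2\}$ be the number of the family, and set
\[ h=rm+1,\qquad K=\begin{cases} m+1 & \text{if } r=1,\\ 4 & \text{if } r=2,\end{cases}\qquad n=\frac hK. \]
The affine lattice automorphism $(i,j)\mapsto(i+1,\ r(m-1)-ri-j)$ does not change $X$. It takes $\Delta$ to the triangle with vertices
\[ (0,h),\qquad (m+\alpha,0),\qquad (n-\beta,0), \]
and we use these coordinates from now on. The base of $\Delta$ has length $w=m-n+\alpha+\beta$, and
\begin{equation}\label{eq-selfint}
hw-m^2=\begin{cases} h(\alpha+\beta)-1 & \text{if } r=1,\\ h(\alpha+\beta)-\frac14 & \text{if } r=2.\end{cases}
\end{equation}
The hypothesis of Theorem~\ref{main-thm} therefore reads $hw\leq m^2$.

\begin{proposition}\label{prop-param}
There are polynomials $p,q\in\ZZ[t]$, of degrees $h$ and $m$ and independent of $\alpha,\beta$, with the following properties.
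\begin{enumerate}[(a)]
\item $1-q$ divides $1-p$, and $p$ divides $q^K$.
\item If $r=1$ or $m=1$, then $p=\pm t^h$ and $q$ has a simple zero at $t=0$.
\item If $r=2$ and $m\geq2$, then $p'$ has a root $\tau\in k$ at which $p$, $q'$ and $1-q$ are all nonzero.
\end{enumerate}
\end{proposition}

\begin{proof}
For $r=1$ take
\[ p=t^{m+1},\qquad q=-(t+t^2+\cdots+t^m). \]
Then $1-p=(1-t)(1-q)$, and (a) and (b) are clear.

For $r=2$ we use the Chebyshev polynomials $U_j(s)$, given by $U_{-1}=0$, $U_0=1$ and $U_{j+1}=sU_j-U_{j-1}$. The polynomial $U_j$ has degree $j$ and the parity of $j$. It has $j$ distinct real roots, because $U_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$. Put $u=U_{m-1}$ and $v=U_m$. Induction on $m$ gives the classical identities of Cassini and Christoffel--Darboux:
\begin{equation}\label{eq-cheb}
u^2+v^2-suv=1,\qquad uv'-u'v=U_0^2+\cdots+U_{m-1}^2.
\end{equation}
Now take
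\[ p=-s^2v^4,\qquad q=-suv. \]
Both are even in $s$. As polynomials in $t=s^2$ they have degrees $2m+1$ and $m$. By \eqref{eq-cheb} we have $1-q=u^2+v^2$. Hence
\[ 1-p=(1-q)(1+q+s^2v^2),\qquad q^4=-s^2u^4\,p, \]
which proves (a). For $m=1$ we get $p=-t^3$ and $q=-t$, which proves (b).

Let $m\geq2$. Apply Rolle's theorem between two consecutive real roots of $sv^2$. This gives a real $\sigma$ at which $sv\neq0$ and $v+2sv'=0$. At $s=\sigma$, the polynomial $p=-(sv^2)^2$ is nonzero and has zero derivative, and $1-q=u^2+v^2>0$. Moreover,
\[ \frac{dq}{ds}=s(uv'-u'v)-u(v+2sv') \]
is nonzero at $\sigma$, by \eqref{eq-cheb}. Since $dt/ds\neq0$ at $\sigma$, the number $\tau=\sigma^2$ satisfies (c). It is algebraic over $\QQ$, so we may regard it as an element of $k$.
\end{proof}

Let $\varphi:\PP^1\to X$ be the morphism that extends $t\mapsto(p(t),q(t))\in T$, and let $C$ be its image. The degree of $\PP^1\to C$ divides the coprime numbers $h$ and $m$, so this map is birational. For a Laurent polynomial $f(x,y)$ we write
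\[ f|_C=f(p(t),q(t))\in k(t). \]

\begin{lemma}\label{lem-restrict}
Suppose that every monomial $x^iy^j$ of $f$ satisfies
\[ j\geq0,\qquad Ki+j\geq0,\qquad hi+mj\leq d. \]
Then $f|_C$ is a polynomial of degree at most $d$. If $f$ also vanishes to order at least $N$ at $e$, then $(1-q)^N$ divides $f|_C$.
\end{lemma}

\begin{proof}
The function $p^iq^j$ has degree $hi+mj$. It is a polynomial if $i\geq0$. If $i<0$, it equals $(q^K/p)^{-i}q^{Ki+j}$, which is again a polynomial.

For the second claim, $(xy)^af$ lies in the ideal $(1-x,1-y)^N$ of $k[x,y]$ when $a$ is large. Since $1-q$ divides $1-p$, it follows that $(1-q)^N$ divides $(pq)^af|_C$. Finally, $pq\equiv1$ modulo $1-q$.
\end{proof}

\section{Divisors and the nef cone}

The surface $X$ is projective and $\QQ$-factorial, with finitely generated class group of rank two. Numerical equivalence, written $\equiv$, agrees with $\QQ$-linear equivalence on $X$. Let $H$ be the pullback to $X$ of the ample $\QQ$-divisor defined by $\Delta$. It is semiample, and
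\[ H\cdot H=2\operatorname{Area}(\Delta)=hw,\qquad H\cdot E=0,\qquad E\cdot E=-1. \]

Let $\Delta'$ be the translate of $\frac mw\Delta$ whose base runs from $(0,0)$ to $(m,0)$. For an integer $l>0$, the triangle $l\Delta'$ is given by the inequalities
\begin{equation}\label{eq-triangle}
j\geq0,\qquad n(Ki+j)\geq\beta j,\qquad hi+mj\leq lhm-\alpha j.
\end{equation}
Each edge of $\Delta'$ contains a lattice point, so $\Delta'$ defines a Weil divisor on $X_\Delta$. Its pullback to $X$ is $H'\equiv\frac mwH$. We set
\[ D_0=H'-hE,\qquad V_l=H^0(X,\mathcal O_X(lD_0)). \]
Concretely, $V_l$ consists of the Laurent polynomials that are supported in $l\Delta'$ and vanish to order at least $lh$ at $e$. Such a section $\zeta$ vanishes along $C$ if and only if $\zeta|_C=0$.

The next lemma needs no upper bound on $\alpha+\beta$.

\begin{lemma}\label{lem-class}
We have $C\equiv H-mE$. In particular, $C\cdot C=hw-m^2$ and $C\cdot D_0=0$.
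\end{lemma}

\begin{proof}
The point $\varphi(\infty)$ does not lie over $T$, and the ideal $(1-x,1-y)$ of $e$ pulls back to the ideal $(1-q)$ of $k[t]$. Thus $C\cdot E=m$.

Choose $l$ so that $l\Delta'$ has integral vertices. Then $lH'$ is Cartier and is generated by the monomials in $l\Delta'$. By \eqref{eq-triangle} and Lemma~\ref{lem-restrict}, these restrict to polynomials of degree at most $lhm$. Among the restrictions are $1$ and $p^{lm}$, and the latter has degree exactly $lhm$. Hence $\varphi^*(lH')$ has degree $lhm$, and $C\cdot H'=hm$.

The class $H-mE$ has the same intersection numbers with $E$ and $H'$, so it is the class of $C$.
\end{proof}

When $hw<m^2$, the curve $C$ is negative. A surface $X$ has at most one negative curve, so $C$ is then the curve studied in \cite{GGK2}.

We use the following general result of Artebani, Hausen and Laface, which builds on \cite{HuKeel}.

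\begin{theorem}[{\cite[Corollary~2.6]{AHL}}]\label{thm-AHL}
A $\QQ$-factorial projective surface with finitely generated class group has finitely generated Cox ring if and only if its effective cone is rational polyhedral and all its nef divisors are semiample.
\end{theorem}

\begin{lemma}\label{lem-criterion}
Assume that $hw\leq m^2$. Then $X$ is a MDS if and only if $\zeta|_C\neq0$ for some $l>0$ and some $\zeta\in V_l$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-class},
\begin{equation}\label{eq-D0}
D_0\equiv\frac hm\,C+\frac{m^2-hw}{mw}\,H,
\end{equation}
and both coefficients are nonnegative. Together with $D_0\cdot C=0$, this shows that $D_0$ is nef. The nef classes $H$ and $D_0$ are orthogonal to the curves $E$ and $C$, respectively. Hence the effective cone is spanned by $E$ and $C$, and the nef cone by $H$ and $D_0$. By Theorem~\ref{thm-AHL}, $X$ is a MDS if and only if $D_0$ is semiample.

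If $D_0$ is semiample, then some multiple of it has a section that does not vanish along $C$. Conversely, let $D$ be the divisor of such a section. Since $D\cdot C=0$, it is disjoint from $C$. By \eqref{eq-D0}, a sufficiently divisible multiple of $D_0$ has its base locus in $C\cap D=\emptyset$.
\end{proof}

\section{Differentiating along the curve}

The following identity is the source of all the non-MDS in Theorem~\ref{main-thm}. Subscripts denote partial derivatives.

\begin{proposition}\label{prop-key}
Assume that $\alpha,\beta>0$. Let $\zeta\in V_l$ satisfy $\zeta|_C\neq0$, and put $N=lh$. Then $g=(x\zeta_x)|_C$ is a polynomial, and
\begin{equation}\label{eq-key}
g\,p'=-cN\,p\,q'\,(1-q)^{N-1}
\end{equation}
for some nonzero $c\in k$.
\end{proposition}

\begin{proof}
By \eqref{eq-triangle}, Lemma~\ref{lem-restrict} applies to $\zeta$ and to $x\zeta_x$ with $d=mN$. So $g$ is a polynomial, and $\zeta|_C$ is a nonzero polynomial of degree at most $mN$ that is divisible by $(1-q)^N$. As $q$ has degree $m$,
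\[ \zeta|_C=c\,(1-q)^N,\qquad c\neq0. \]

The monomials of $\zeta_y$ are of the form $x^iy^{j-1}$, with $(i,j)\in l\Delta'$ and $j\geq1$. Because $\beta j>0$ and $\alpha j>0$, the inequalities \eqref{eq-triangle} give $Ki+j>0$ and $hi+mj<mN$. All these quantities are integers, so
\[ j-1\geq0,\qquad Ki+(j-1)\geq0,\qquad hi+m(j-1)<m(N-1). \]
Also, $\zeta_y$ vanishes to order at least $N-1$ at $e$. By Lemma~\ref{lem-restrict}, $\zeta_y|_C$ is a polynomial of degree less than $m(N-1)$ that is divisible by $(1-q)^{N-1}$. Therefore
\[ \zeta_y|_C=0. \]

Differentiating $\zeta(p,q)=c(1-q)^N$ now gives $\zeta_x|_C\cdot p'=-cNq'(1-q)^{N-1}$. Multiplying by $p$ gives \eqref{eq-key}.
\end{proof}

\section{Proof of the main theorem}

In the original coordinates, exchanging $x$ and $y$ interchanges $\alpha$ and $\beta$ in the first family. We may therefore assume in that family that $\alpha\leq\beta$. By Lemma~\ref{lem-criterion}, we have to decide when some $\zeta\in V_l$ has $\zeta|_C\neq0$.

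\subsection{The MDS cases}\label{sec-MDS}

If $\alpha=0$, take $\zeta=(1-y)^h$. Since $\beta\leq n$, its exponents satisfy \eqref{eq-triangle} with $l=1$. Hence $\zeta\in V_1$, and $\zeta|_C=(1-q)^h\neq0$.

In all the other cases claimed to be MDS we have $\alpha\leq\alpha_0$ and $\beta\leq\beta_0$, where
\[ (\alpha_0,\beta_0)=\left(\tfrac1{m+2},\tfrac1{m+2}\right)\ \text{ if } r=1,\qquad (\alpha_0,\beta_0)=\left(\tfrac1{4(m+1)},0\right)\ \text{ if } r=2. \]
By \eqref{eq-triangle}, the space $V_1$ can only grow when $\alpha$ and $\beta$ decrease, and $\zeta|_C$ does not depend on these parameters. It is thus enough to find $\zeta\in V_1$ with $\zeta|_C\neq0$ for $(\alpha,\beta)=(\alpha_0,\beta_0)$.

For these values $\Delta'$ is a lattice triangle. Its vertices are $(0,0)$, $(m,0)$ and
\[ (-1,\,m+2)\ \text{ if } r=1,\qquad (-m-1,\,4m+4)\ \text{ if } r=2. \]
In both cases it has area $(h^2-1)/2$ and $h+1$ lattice points on its boundary. By Pick's theorem it contains $\binom{h+1}2+1$ lattice points. Vanishing to order $h$ at $e$ imposes $\binom{h+1}2$ linear conditions, so there is a nonzero $\zeta\in V_1$.

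On the surface with parameters $(\alpha_0,\beta_0)$, Lemma~\ref{lem-class} and \eqref{eq-selfint} give $C\cdot C=\frac m{m+2}$ if $r=1$ and $C\cdot C=\frac m{4(m+1)}$ if $r=2$. Thus $C$ is nef there. If $C$ were a component of the divisor of $\zeta$, we would have $0=D_0\cdot C\geq C\cdot C>0$. Hence $\zeta|_C\neq0$, as required.

\subsection{The non-MDS cases}

Now let $\alpha,\beta>0$, and assume also that $\beta>\frac1{m+2}$ if $r=1$. Suppose that some $\zeta\in V_l$ has $\zeta|_C\neq0$. Then \eqref{eq-key} holds, and $cN\neq0$ because $k$ has characteristic zero.

If $r=2$ and $m\geq2$, evaluate \eqref{eq-key} at the point $\tau$ of Proposition~\ref{prop-param}(c). The left side vanishes and the right side does not, a contradiction.

If $r=1$ or $m=1$, we compare orders of vanishing at $t=0$, using Proposition~\ref{prop-param}(b). The right side of \eqref{eq-key} has order exactly $h$, and $p'$ has order $h-1$. So $g$ has order exactly $1$.

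On the other hand, $g$ is a linear combination of the polynomials $p^iq^j$ with $(i,j)\in l\Delta'$ and $i\neq0$. Such a polynomial has order $hi+j$. If $i>0$, this order is at least $h\geq2$. For $i<0$ we use the inequality
\[ n-\beta<\frac h{h+1}. \]
When $r=1$ this is the assumption $\beta>\frac1{m+2}$. When $r=2$ and $m=1$, so that $h=3$ and $n=\frac34$, it is the assumption $\beta>0$. The second inequality in \eqref{eq-triangle} says that $h|i|\leq(n-\beta)j$. Hence $j>(h+1)|i|$, and $hi+j>|i|\geq1$. Thus $g$ has order at least $2$, again a contradiction.

No such $\zeta$ exists, so $X$ is not a MDS by Lemma~\ref{lem-criterion}. This proves Theorem~\ref{main-thm}. \qed

\begin{example}
For $m=2$ in the second family, $p=-t(t-1)^4$ and $q=-t(t-1)$. We have $p'=-(t-1)^3(5t-1)$, so $\tau=\frac15$. There $p\neq0$, $q'=\frac35$ and $1-q=\frac{21}{25}$, so \eqref{eq-key} fails for every $N$. Geometrically, $C$ is tangent to the line $x=p(\tau)$. The equation $\zeta_y|_C=0$ forces $\zeta|_C$ to have a critical point at the tangency, but $(1-q)^N$ has none there.
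\end{example}

\end{document}
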